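\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{result}{Result}

\begin{document}

\title{Rest, drift, and oscillation of floating camphor particles without the quasi-static approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study camphor particles that are driven by their own concentration field and bound by the lateral capillary force. Hirose \textit{et al.} examined two such particles on a line by simulation and by a quasi-static reduction. Here the full particle--field equations are analyzed rigorously. An exact energy balance, valid for any number of particles on a line or a plane, gives explicit values of the friction above which all motion dies out. For non-overlapping particles the bound does not depend on their number. For two particles on a line, we obtain the exact stability boundary of the standing cluster, prove convergence to it from large initial data, and prove that standing oscillation and inchworm motion exist. The true Hopf threshold always lies below the quasi-static one, and the onset of translation can be subcritical. These corrections account for two features of the published simulations that the earlier analysis missed. On a plane, side-by-side translation of a pair sets in at a larger friction than single-file translation or rotation.
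\end{abstract}

\maketitle

\section{Introduction}

The elements of active matter consume free energy in order to move \cite{Marchetti}. Their mechanical energy need not decrease, so it is usually hard to decide whether a given system will settle down. The question is harder when the elements communicate through a diffusing chemical, because the force on each element then depends on the past trajectories of all of them.

Camphor particles on water are a standard example \cite{Nakata}. They are described by Newton's equations coupled to a reaction-diffusion equation \cite{Hayashima,Nagayama}. The onset of motion of one particle is well understood as a local bifurcation \cite{Nagayama,Chen}, and reduced equations have been derived for confined particles and for camphor boats \cite{Koyano,Ei}. For two disks on a ring, there are experiments and numerical bifurcation diagrams \cite{Nishi,Yasugahira}, as well as existence and non-existence theorems for uniformly rotating states \cite{Okamoto}. Recently, Anderson and Dean obtained pitchfork and Hopf thresholds with the full memory of the field, for overdamped point particles without direct forces in a channel and on a ring \cite{AD1,AD2}. These analytical results concern special solutions or particular parameter limits.

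Floating particles also attract each other through the lateral capillary force \cite{Kralchevsky}. Hirose \textit{et al.} \cite{Hirose} added this force to the model and found numerically that a bound pair can rest, translate, oscillate, or advance like an inchworm. They interpreted the transitions with three ordinary differential equations, obtained by assigning to each particle the field of a uniformly moving source. This requires the field to relax much faster than the velocities change. At their parameters, however, the oscillation frequency is comparable to the relaxation rate. Systems with more particles and in two dimensions were left open.

In the present paper we remove this approximation. The main tool is an energy balance that holds for arbitrary motion of any number of particles. It is in the spirit of the stability theory of skew-gradient systems \cite{Yanagida} and of Lyapunov functionals for FitzHugh--Nagumo equations with a fast inhibitor \cite{CJM}, but we are not aware of such a balance for the camphor model. We first describe the model and recall the simulations of Ref.~\cite{Hirose}. We then derive the balance and treat the four modes of a bound pair. The last result concerns a pair on a plane.

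\section{Mathematical Model}

We consider $N$ particles of radius $r$ at positions $\bm X=(\bm x_1,\dots,\bm x_N)$ in $\mathbb R^d$, with $d=1$ or $2$. Let $S$ be the size of a particle, that is, $2r$ or $\pi r^2$. Let $\rho(\bm x)=1/S$ for $|\bm x|\le r$ and $\rho=0$ otherwise, and write $\rho_i=\rho(\cdot-\bm x_i)$. The dimensionless equations are
\begin{align}
\ddot{\bm x}_i&=-\eta\dot{\bm x}_i-g\int\rho_i\nabla u\,d\bm x-\frac{\partial\Psi}{\partial\bm x_i},\label{eqx}\\
u_t&=-Au+\sum_{j=1}^N\rho_j,\qquad A=1-\nabla^2 .\label{equ}
\end{align}
Here $u$ is the concentration, $\eta>0$ is the friction coefficient, and $g=\Gamma S$, where $\Gamma>0$ measures the decrease of surface tension with concentration. The potential $\Psi(\bm X)$ describes the capillary and contact forces. We assume that it is bounded below and that its gradient is bounded and Lipschitz continuous. The initial field is any element of $H^2(\mathbb R^d)$, for example $u=0$. The $L^2$ product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

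The model of Ref.~\cite{Hirose}, which we call the pair on a line, is the case $N=2$, $d=1$, with $u=wc$ in the notation used there. The chemical force is then $-\Gamma[u(x_i+r)-u(x_i-r)]$, and $\Psi$ depends on $l=x_2-x_1$ through
\begin{align}
\Psi'(l)=\begin{cases}
\xi e^{-ql},& l>2r,\\
\xi e^{-2qr}\left(1-\dfrac{2r-l}{\epsilon r}\right),& 0\le l\le2r.
\end{cases}
\end{align}
Here $\xi>0$ is the intensity of the capillary force, $q$ is the inverse capillary length, and $0<\epsilon<1$ is the softness of the contact. We continue $\Psi'$ as a constant to $l<0$. As in Ref.~\cite{Hirose}, we take $0<q<1$.

\section{Previous Numerical Results}\label{sec:num}

The simulations of Ref.~\cite{Hirose} used
\begin{align}
q=0.4,\qquad r=0.3,\qquad\Gamma=5\label{par}
\end{align}
on a ring of length $40$, and $\eta$ was scanned in steps of $0.01$. Two of the six reported modes rely on the finite ring. The other four are the standing cluster, clustered translational motion, standing oscillation, and inchworm motion. In the last one, the distance $l$ oscillates while the center of mass advances.

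Two observations do not fit the analysis given there. At $\xi=0.4$, oscillation was found up to $\eta=0.58$ and the standing cluster from $\eta=0.59$, whereas the reduced equations make the cluster unstable up to $\eta\simeq0.605$. At $\xi=0.9$, standing and translating clusters coexisted at $\eta=0.56$, whereas the pitchfork bifurcation was described as supercritical. We return to both points below.

We report no new simulation. The decimal values given below come from inserting Eq.~\eqref{par} into closed formulas, and the numbered results do not depend on them.

\section{Analytical Results}

First, we derive the energy balance for general $N$ and $d$. We subtract from $u$ the field that the particles would produce if they were held fixed:
\begin{align}
\phi=u-A^{-1}\sum_j\rho_j .
\end{align}
We write $\bm v=\dot{\bm X}$ and define an effective potential $V$, a linear map $B(\bm X):\mathbb R^{Nd}\to L^2$, and a symmetric matrix $M(\bm X)$ by
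\begin{align}
V=\Psi+g\sum_{i<j}\langle\rho_i,A^{-1}\rho_j\rangle,\qquad
B\bm v=\sum_j\bm v_j\cdot\nabla A^{-1}\rho_j,\qquad M=gB^*B .
\end{align}
After an integration by parts, Eqs.~\eqref{eqx} and \eqref{equ} become
\begin{align}
\dot{\bm v}=-\eta\bm v-\nabla V+gB^*A\phi,\qquad \phi_t=-A\phi+B\bm v .\label{sys}
\end{align}

This form also removes the difficulty caused by the discontinuous source. Since $\rho\in H^{1/4}$, the operators $B:\mathbb R^{Nd}\to L^2$ and $B^*A:H^{7/4}\to\mathbb R^{Nd}$ are uniformly bounded and Lipschitz in $\bm X$. So is $\nabla V$. Thus Eq.~\eqref{sys} is a semilinear parabolic system for $\phi\in H^{7/4}=D(A^{7/8})$, with a locally Lipschitz nonlinearity of linear growth. It has a unique global solution, and $A\phi$ and $\phi_t$ are continuous in $L^2$ for $t>0$ (Ref.~\cite{Henry}, Chap.~3).

We introduce
\begin{align}
E=\frac12|\bm v|^2+V(\bm X)+\frac g2\langle\phi,A\phi\rangle .
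\end{align}
Equation~\eqref{sys} gives $\dot E=-\eta|\bm v|^2+2g\langle B\bm v,A\phi\rangle-g\|A\phi\|^2$. Completing the square, we obtain
\begin{align}
\frac{dE}{dt}=-\bm v\cdot[\eta-M(\bm X)]\bm v-g\|\phi_t\|^2 .\label{balance}
\end{align}
Hence $E$ can grow only in configurations where the finite matrix $M$ has an eigenvalue above $\eta$, whatever the history of the motion.

The diagonal blocks of $M$ are $\eta_1$ times the identity, where
\begin{align}
\eta_1=g\|A^{-1}\partial_1\rho\|^2 .
\end{align}
The triangle and Cauchy--Schwarz inequalities give $M\le N\eta_1$. For a second bound, note that $B\bm v=A^{-1}\nabla\cdot\sum_j\bm v_j\rho_j$ and $|k|/(1+k^2)\le1/2$. If no point lies inside more than $n$ particles, then
\begin{align}
\bm v\cdot M\bm v\le\frac g4\Big\|\sum_j\bm v_j\rho_j\Big\|^2\le\frac{ng}{4}\|\rho\|^2|\bm v|^2=\frac{n\Gamma}{4}|\bm v|^2 .
\end{align}

Suppose that $M\le\eta-\delta$ for some $\delta>0$ and all large $t$. Since $E$ is bounded below, Eq.~\eqref{balance} shows that $|\bm v|$ and $\|\phi\|_{H^1}$ are bounded and that $|\bm v|^2$ is integrable in time. Because $|B^*A\phi|\le C\|\phi\|_{H^1}$, the acceleration is bounded, and therefore $\bm v\to0$. Duhamel's formula and the estimate $\|e^{-tA}\|_{L^2\to H^{7/4}}\le Ct^{-7/8}e^{-t/2}$ then give $\phi\to0$ in $H^{7/4}$. Integrating the first of Eqs.~\eqref{sys} over $[t,t+1]$, we see that the average of $\nabla V$ over this interval tends to zero. Its variation over the interval also tends to zero, since $\bm v\to0$. We have proved the following.

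\begin{result}\label{r1}
If $M(\bm X(t))\le\eta-\delta$ for some $\delta>0$ and all large $t$, then $\bm v\to0$, $\nabla V\to0$, and $\|\phi\|_{H^{7/4}}\to0$. This applies to every solution if $\eta>N\eta_1$. If $\eta>n\Gamma/4$, it applies to every solution in which at most $n$ particles overlap at any point. In particular, $\eta>\Gamma/4$ stops any number of non-overlapping particles.
\end{result}

For one free particle, $\eta_1$ is the known threshold below which rest is linearly unstable \cite{Nagayama,Chen}. Result~\ref{r1} is therefore sharp for $N=1$: no persistent motion of any kind coexists with a linearly stable rest state.

Next, we determine the stability of the standing cluster on a line. For $l\ge2r$ we have
\begin{align}
V'(l)=\xi e^{-ql}-Pe^{-l},\qquad P=\frac{\Gamma\sinh^2r}{r}.
\end{align}
This vanishes at $l_0=(1-q)^{-1}\ln(P/\xi)$, as found in Ref.~\cite{Hirose}. We assume from now on that the resting particles do not touch, $l_0>2r$, and set
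\begin{align}
\omega_0^2=2V''(l_0)=2(1-q)Pe^{-l_0}.
\end{align}

The Fourier transform of $\rho$ is $\sin(kr)/(kr)$. Hence the matrix $gB^*A(A+\lambda)^{-1}B$ has the eigenvectors $(1,\pm1)$ and the eigenvalues $\int d\mu_\pm/(a+\lambda)$, where
\begin{align}
a=1+k^2,\qquad d\mu_\pm=\frac{\Gamma}{\pi r}\,\frac{\sin^2(kr)\,(1\pm\cos kl)}{1+k^2}\,dk,\qquad k\in\mathbb R .
\end{align}
Both measures are positive. The integrals follow from partial fractions and $\int\cos(kx)\,dk/(\kappa^2+k^2)=\pi e^{-\kappa|x|}/\kappa$. For $l\ge2r$,
\begin{align}
\lambda\int\frac{d\mu_\pm}{a+\lambda}=W_\pm(1,l)-W_\pm(\sqrt{1+\lambda},l),\label{closed}
\end{align}
where
\begin{align}
W_\pm=f_0\mp f,\qquad f_0(\kappa)=\Gamma\frac{1-e^{-2\kappa r}}{2\kappa r},\qquad f(\kappa,l)=\Gamma\frac{\sinh^2\kappa r}{\kappa r}e^{-\kappa l}.
\end{align}
Let $m(l)$ be the off-diagonal element of $M$, so that $\int d\mu_\pm/a=\eta_1\pm m$. The limit $\lambda\to0$ gives
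\begin{align}
\eta_1=\frac{\Gamma}{4r}\left[1-(1+2r)e^{-2r}\right],\qquad m(l)=\frac P2(l_c-l)e^{-l}\quad(l\ge2r),\label{m}
\end{align}
with $l_c=2r\coth r-1$.

We write Eq.~\eqref{sys} in the frame of the center of mass. This adds the term $(v_1+v_2)\phi_x/2$ to the field equation, and the standing cluster becomes the equilibrium $(l,\bm v,\phi)=(l_0,0,0)$. By the Lipschitz bounds above, the nonlinear remainder is of second order as a map from $\mathbb R^3\times H^{7/4}$ to $\mathbb R^3\times L^2$. The principle of linearized stability therefore applies (Ref.~\cite{Henry}, Sec.~5.1). The equilibrium is exponentially stable if the spectrum of the linearization lies in $\mathrm{Re}\,\lambda<0$, and unstable if it meets $\mathrm{Re}\,\lambda>0$.

For $\mathrm{Re}\,\lambda>-1$ the operator $A+\lambda$ is invertible, and the field can be eliminated as in Refs.~\cite{AD1,AD2}. The spectrum in this half-plane consists of the zeros of
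\begin{align}
\Delta_+(\lambda)&=\lambda+\eta-\int\frac{d\mu_+}{a+\lambda},\\
\Delta_-(\lambda)&=\lambda^2+\eta\lambda+\omega_0^2-\lambda\int\frac{d\mu_-}{a+\lambda},
\end{align}
with $l=l_0$. The positivity of $\mu_\pm$ allows us to count all unstable zeros.

Since $\mathrm{Im}\,\Delta_+=(1+\int d\mu_+/|a+\lambda|^2)\,\mathrm{Im}\,\lambda$, the zeros of $\Delta_+$ are real. On the real axis $\Delta_+$ increases strictly to infinity, and $\Delta_+(0)=\eta-\eta_P$, where
\begin{align}
\eta_P=\eta_1+m(l_0).\label{etaP}
\end{align}
Thus there is one positive zero for $\eta<\eta_P$, and no zero with $\mathrm{Re}\,\lambda\ge0$ for $\eta>\eta_P$.

For the other factor,
\begin{align}
\Delta_-(i\omega)=\omega_0^2-\Omega(\omega)+i\omega\left[\eta-\int\frac{a\,d\mu_-}{a^2+\omega^2}\right],\qquad
\Omega=\omega^2+\int\frac{\omega^2d\mu_-}{a^2+\omega^2}.\label{axis}
\end{align}
For $\omega>0$ we have $\Omega'>0$, and $\Omega$ runs from $0$ to $\infty$. Hence imaginary zeros occur at exactly one friction $\eta_H$, and they form one pair $\pm i\omega_H$. By Eq.~\eqref{closed},
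\begin{align}
\omega_H^2&=\omega_0^2+\mathrm{Re}\,W_-(\sqrt{1+i\omega_H},l_0)-W_-(1,l_0),\nonumber\\
\eta_H&=-\omega_H^{-1}\,\mathrm{Im}\,W_-(\sqrt{1+i\omega_H},l_0).\label{etaH}
\end{align}

Let $T=\Delta_-/\lambda$. In $\mathrm{Re}\,\lambda\ge0$ we have $|\int d\mu_-/(a+\lambda)|\le\eta_1-m$. The zeros there are thus bounded, locally uniformly in $\eta$, and their number can change only at $\eta_H$. For $\eta>\eta_1-m$ there are none, because $\mathrm{Re}\,T>0$ and $\Delta_-(0)>0$. At the crossing,
\begin{align}
\mathrm{Re}\,T'(i\omega_H)=\frac{d}{d\omega}\mathrm{Im}\,T(i\omega)\Big|_{\omega_H}=\frac{\Omega'(\omega_H)}{\omega_H}>0 .
\end{align}
The zeros are therefore simple, and $d\lambda/d\eta=-1/T'$ has a negative real part. It follows that $\Delta_-$ has exactly two unstable zeros for every $\eta<\eta_H$.

Finally, Eq.~\eqref{axis} gives $\omega_H<\omega_0$. Together with $a\ge1$, this places $a/(a^2+\omega_H^2)$ strictly between $1/[a(1+\omega_0^2)]$ and $1/a$. We conclude as follows.

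\begin{result}\label{r2}
The standing cluster is nonlinearly exponentially stable, up to translation, for $\eta>\max(\eta_P,\eta_H)$. It is unstable for $\eta<\max(\eta_P,\eta_H)$. The thresholds are given by Eqs.~\eqref{etaP} and \eqref{etaH}, and
\begin{align}
\frac{\eta_1-m(l_0)}{1+\omega_0^2}<\eta_H<\eta_1-m(l_0).\label{bounds}
\end{align}
\end{result}

In our notation, the growth rates of Ref.~\cite{Hirose} are $\sigma_1=\eta_P-\eta$ and $\sigma_2=(\eta_1-m-\eta)/2$. The reduction thus gives the exact pitchfork line, but it overestimates the Hopf threshold for all parameters. For Eq.~\eqref{par} and $\xi=0.4$, we find $l_0\simeq2.253$, $\omega_H\simeq0.403$, and $\eta_H\simeq0.590$, in place of $0.605$. This agrees with the transition quoted in Sec.~\ref{sec:num} to the resolution of the scan.

Next, we consider the pair on a line with initial data far from the cluster. Result~\ref{r1} alone does not exclude a slow separation of the particles, so we need a second identity. Substituting $A\phi=B\bm v-\phi_t$ into Eq.~\eqref{sys} gives
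\begin{align}
\frac{d}{dt}(\bm v+gB^*\phi)+(\eta-M)\bm v=-\nabla V+g\dot B^*\phi .
\end{align}
Let $J$ be the second component of $\bm v+gB^*\phi$ minus the first. Then
\begin{align}
\dot J+[\eta-\eta_1+m(l)]\,\dot l\le-2V'(l)+C|\bm v|\,\|\phi\| .\label{mom}
\end{align}
The source in Eq.~\eqref{equ} is bounded in $L^2$, so $u$ and $\phi$ are bounded in $H^1$ along every solution. The forces are then bounded, and so are $\bm v$ and $J$. The energy $E$ is bounded on the set of times with $l\ge l_0$.

Let $\eta>\eta_1$ and $\delta=(\eta-\eta_1)/2$, and choose $\bar l\ge l_0$ such that $|m|\le\delta$ for $l\ge\bar l$. Consider any time interval on which $l\ge\bar l$. By Eq.~\eqref{balance}, the integrals of $|\bm v|^2$ and $\|\phi_t\|^2$ over it are bounded independently of the interval. The same holds for $|\bm v|\,\|\phi\|$, because $\|\phi\|\le\|A\phi\|\le\|\phi_t\|+C|\bm v|$. On the interval we also have $V'\ge0$ and $\eta-\eta_1+m\ge\delta$. Integration of Eq.~\eqref{mom} therefore bounds the increase of $l$ independently of the interval. Hence $l(t)$ is bounded above.

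To identify the limit, we use $|(V-\Psi)''|\le g\|\rho\|^2=\Gamma$. If $\epsilon r\Gamma<\xi e^{-2qr}$, then $V'$ increases on $[0,2r]$. Since $V'(2r)<0$, the only positive zero of $V'$ is $l_0$. Whenever Result~\ref{r1} applies and $l$ remains positive and bounded, it follows that $(l,\bm v,\phi)\to(l_0,0,0)$. Result~\ref{r2} then makes the convergence exponential, so the center of mass also converges. Since the eigenvalues of $M$ are $\eta_1\pm m$, we obtain the following.

\begin{result}\label{r3}
(a) If $\eta>\eta_1$, the distance $l(t)$ is bounded above for all initial data.

(b) Let $\epsilon r\Gamma<\xi e^{-2qr}$, $0<l_b\le l_0$, and $\eta>\eta_1+\sup_{l\ge l_b}|m(l)|$. Then every solution with $l(t)\ge l_b$ for large $t$ converges exponentially to a standing cluster.
\end{result}

By Eq.~\eqref{balance}, the condition on $l(t)$ in (b) holds whenever $l(0)>l_b$ and $E(0)<V(l_b)$. For $l_b<2r$, the barrier $V(l_b)-V(2r)$ diverges as $\epsilon\to0$, and $m$ is continuous. Thus any given non-overlapping initial state relaxes to the cluster if the contact is stiff enough and
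\begin{align}
\eta>\eta_1+\sup_{l\ge2r}|m(l)| .
\end{align}
For Eq.~\eqref{par}, the right-hand side is $\eta_1+m(2r)\simeq0.508+0.195=0.703$. No smaller constant works for all $\xi$, because $\eta_P$ tends to this value as $l_0\to2r$.

Next, we examine the clustered translational motion at velocity $v=2\sinh\theta$ and distance $l>2r$. The Green function of $A-v\partial_x$ is
\begin{align}
G(x)=\frac{1}{2\cosh\theta}\begin{cases}\exp(e^{-\theta}x),&x<0,\\ \exp(-e^{\theta}x),&x>0.\end{cases}
\end{align}
A particle at position $x$ relative to a source feels the force $-g(G*\rho*\rho)'(x)$. At $x=0$, $l$, and $-l$, this equals
\begin{align}
\frac{f_0(e^{-\theta})-f_0(e^\theta)}{2\cosh\theta},\qquad\frac{f(e^\theta,l)}{\cosh\theta},\qquad-\frac{f(e^{-\theta},l)}{\cosh\theta},
\end{align}
respectively. The sum and difference of the two force balances give
\begin{align}
\eta=\frac{W_+(e^{-\theta},l)-W_+(e^\theta,l)}{2\sinh2\theta},\qquad
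\xi=e^{ql}\,\frac{f(e^{\theta},l)+f(e^{-\theta},l)}{2\cosh\theta}.\label{travel}
\end{align}
These are the steady-state conditions that were solved numerically in Ref.~\cite{Hirose}. In this form they can be expanded at the onset.

Put $z=l_c-l_0$. At $(\theta,l)=(0,l_0)$, the first two $\theta$ derivatives of $\ln f(e^\theta,l)$ are $z$ and $z+1-2r^2/\sinh^2r$. At fixed $\xi$, the implicit function theorem applied to the second of Eqs.~\eqref{travel} gives
\begin{align}
l=l_0+\frac{Z\theta^2}{2(1-q)}+O(\theta^4),\qquad Z=z^2+z-\frac{2r^2}{\sinh^2r}.
\end{align}
The first equation then gives $\eta=\eta_P+\chi\theta^2+O(\theta^4)$, with
\begin{align}
\chi=\left(\frac13\partial_\theta-\frac1{12}\partial_\theta^3\right)W_+(e^\theta,l_0)\Big|_{\theta=0}+\frac{m'(l_0)Z}{2(1-q)}.\label{chi}
\end{align}

Suppose that $2r<l_0\le l_c$. Then $m(l_0)\ge0$, so $\eta_P>\eta_H$, and $m'(l_0)<0$. With $y=re^{-r}/\sinh r<1$, we have $0\le z<l_c-2r=2y-1$. Hence $z^2+z<2y(2y-1)<2y^2$, and $Z<0$. The last term of Eq.~\eqref{chi} is therefore positive. It diverges as $q\to1$ at fixed $l_0$, while the first term stays constant.

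\begin{result}\label{r4}
All translating clusters with $l>2r$ are given by Eq.~\eqref{travel}. They branch from the standing cluster at $\eta_P$, subcritically if $\chi>0$ and supercritically if $\chi<0$. For each $l_0\in(2r,l_c]$, the bifurcation is subcritical when $q$ is close enough to $1$. Translating clusters then exist at frictions where the standing cluster is stable.
\end{result}

The mechanism is that a moving pair contracts, and a closer pair propels itself more strongly. This already happens for Eq.~\eqref{par}. At $\xi=0.9$ we have $l_0\simeq0.901$, $\eta_P\simeq0.558$, and $\chi\simeq-0.42+0.53>0$. At $\theta=0.2$ the branch has reached $l\simeq0.845$ and $\eta\simeq0.562$. The bifurcation at this $\xi$ is thus subcritical, contrary to the description in Ref.~\cite{Hirose}, and both states exist at $\eta=0.56$, where the simulation found both.

Next, we construct the standing oscillation and the inchworm motion. We use the Lyapunov--Schmidt method for Hopf bifurcation \cite{Golubitsky}, with the mean velocity as an additional variable. A similar interplay of drift and oscillation produces traveling breathers in reaction-diffusion systems \cite{Ikeda}. We look for solutions
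\begin{align}
x_{1}=vt+p(\tau)-\tfrac12\ell(\tau),\qquad x_{2}=vt+p(\tau)+\tfrac12\ell(\tau),\qquad\tau=\omega t,\label{ansatz}
\end{align}
where $p$ and $\ell$ are $2\pi$-periodic and $p$ has zero mean. Equation~\eqref{equ} is solved by $u=\sum_j\int_0^\infty e^{-sA}\rho(\cdot-x_j(t-s))\,ds$. The chemical force is then
\begin{align}
\mathcal F_i=-g\sum_j\int_0^\infty H_s'\big(x_i(t)-x_j(t-s)\big)\,ds,\qquad H_s=e^{-sA}\rho*\rho .\label{memory}
\end{align}
It remains to solve
\begin{align}
R_+&\equiv\omega^2p''+\eta(v+\omega p')-\tfrac12(\mathcal F_1+\mathcal F_2)=0,\\
R_-&\equiv\omega^2\ell''+\eta\omega\ell'-(\mathcal F_2-\mathcal F_1)+2\xi e^{-q\ell}=0 .
\end{align}

We first check that $R_\pm\in C^0$ depend smoothly on $p,\ell\in C^2$ and on the parameters, near $(v,p,\ell)=(0,0,l_0)$ and for $\omega>0$. Since $\rho*\rho$ is Lipschitz, the heat kernel gives $|H_s^{(n+1)}|\le C_ne^{-s}s^{-n/2}$. Only small $s$ needs attention.
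\begin{itemize}
\item For $j=i$, the argument in Eq.~\eqref{memory} is linear in $(v,p,\ell)$, with norm $O(s)$ on $\mathbb R\times C^1\times C^1$. Each differentiation costs a factor $s^{-1/2}$ and gains a factor $s$.
\item For $j\ne i$ and $s\le1$, the argument stays a fixed distance away from the support $[-2r,2r]$ of $\rho*\rho$. There each derivative of $H_s$ is bounded uniformly in $s$.
\item To differentiate in $\omega$, we take $\omega s$ as the integration variable, which removes $\omega$ from the arguments of $p$ and $\ell$. The derivative acts on the kernel through $s\partial_s=s(\partial_x^2-1)$, which preserves these bounds for small $s$.
\end{itemize}
All the differentiated integrals thus converge uniformly, which proves smoothness.

At the standing cluster, the derivative of $(R_+,R_-)$ with respect to $(p,\ell)$ is $\omega^2\partial_\tau^2$ plus a compact operator. It is therefore Fredholm of index zero. The integral $-g\int_0^\infty H_s''(x)e^{-\lambda s}ds$ equals $f_0(\sqrt{1+\lambda})$ at $x=0$ and $-f(\sqrt{1+\lambda},l_0)$ at $x=\pm l_0$. Hence the derivative multiplies the $n$th Fourier coefficient of $p$ by $in\omega\Delta_+(in\omega)$ and that of $\ell$ by $\Delta_-(in\omega)$. At $(\eta,\omega)=(\eta_H,\omega_H)$, the analysis leading to Result~\ref{r2} shows that the first multiplier vanishes only for $n=0$ and the second only for $n=\pm1$. This is true even when $\eta_H=\eta_P$.

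We write $\ell=l_0+2\alpha\cos\tau+\tilde\ell$, where $\tilde\ell$ has no first harmonic. The implicit function theorem gives unique small $p$ and $\tilde\ell$, smooth in $(\xi,\eta,\omega,v,\alpha)$, that solve all the equations except two. These two are the vanishing of the mean of $R_+$ and of the complex first Fourier coefficient of $R_-$.

Both remaining quantities factorize by symmetry. For $\alpha=0$, uniqueness and invariance under shifts of $\tau$ force $p=0$ and a constant $\ell$. The first Fourier coefficient of $R_-$ therefore has the form $\alpha Q_1$ with a smooth $Q_1$. The shift by $\pi$ shows that $Q_1$ is even in $\alpha$. The reflection $(v,p,\ell)\to(-v,-p,\ell)$ reverses $R_+$ and preserves $R_-$. The mean of $R_+$ is thus odd in $v$ and has the form $vQ_0$ with a smooth $Q_0$. From the linearization and Eq.~\eqref{travel},
\begin{align}
Q_1=\Delta_-(i\omega),\qquad Q_0=\eta-\eta_P\qquad\text{at }v=\alpha=0 .
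\end{align}

By Eq.~\eqref{axis}, the Jacobian of $(\mathrm{Re}\,Q_1,\mathrm{Im}\,Q_1)$ with respect to $(\eta,\omega)$ is $\omega_H\Omega'(\omega_H)\ne0$. We can therefore solve $Q_1=0$ for $\eta$ and $\omega$ as smooth functions of $(\xi,v,\alpha)$. One scalar equation is left:
\begin{align}
v\,Q(\xi,v,\alpha)=0,\qquad Q(\xi,0,0)=\eta_H(\xi)-\eta_P(\xi).\label{last}
\end{align}
The choice $v=0$ solves it and gives the standing oscillation.

For $v\ne0$ we need a zero of $Q$. Assume that $l_c>2r$, which is equivalent to $e^{2r}<1+4r$ and includes $r=0.3$. At $l_0=l_c$ we have $m=0$, and Eq.~\eqref{bounds} gives $\eta_H<\eta_P$. At $l_0=l_c+2(1-q)\eta_1$ we have $-2m=\omega_0^2\eta_1$, and Eq.~\eqref{bounds} gives
\begin{align}
(1+\omega_0^2)(\eta_H-\eta_P)>-2m-\omega_0^2(\eta_1+m)=-\omega_0^2m>0 .
\end{align}
The function $\eta_H-\eta_P$ is analytic in $l_0$, by Eq.~\eqref{etaH} and $\Omega'>0$. It therefore changes sign at an isolated zero $l^*$ between these two values. We carry out the reduction at $\xi^*=Pe^{-(1-q)l^*}$. At two values of $\xi$ on either side of $\xi^*$, and arbitrarily close to it, $Q(\xi,0,0)$ has opposite signs. These signs persist for small $(v,\alpha)$, and the intermediate value theorem solves Eq.~\eqref{last}.

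\begin{result}\label{r5}
(a) For every $\xi$ with $l_0>2r$, standing oscillations branch from the standing cluster. They have the form \eqref{ansatz} with $v=0$, $\ell=l_0+2\alpha\cos\tau+O(\alpha^2)$, $\eta=\eta_H+O(\alpha^2)$, and $\omega=\omega_H+O(\alpha^2)$.

(b) Let $e^{2r}<1+4r$. For every $\Gamma>0$ and $0<q<1$, the Hopf and pitchfork lines cross at a point $(\eta^*,\xi^*)$ whose rest distance satisfies $l_c<l^*<l_c+2(1-q)\eta_1$. For all sufficiently small $v\ne0$ and $\alpha\ne0$, there are parameters $(\eta,\xi)$ for which the model has an inchworm solution \eqref{ansatz} with mean velocity $v$ and with first harmonic $2\alpha\cos\tau$ in the distance. These parameters tend to $(\eta^*,\xi^*)$ as $(v,\alpha)\to0$.
\end{result}

The reduced equations put the crossing at $l_0=l_c$, which gives the value $\xi_c\simeq0.818$ of Ref.~\cite{Hirose}. In the full model, $\xi^*$ is always smaller than $\xi_c$.

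Finally, we consider two disks on a plane. Let $\Psi$ depend only on their distance and be smooth near some $l_0>2r$ with $V'(l_0)=0<V''(l_0)$. We place the pair on the first axis. By the two reflection symmetries, the linearized problem splits into four modes: stretching, single-file translation, side-by-side translation, and rotation. Each has a positive measure
\begin{align}
d\mu=\frac{g\,k_j^2|\hat\rho|^2(1\pm\cos k_1l_0)}{1+|\bm k|^2}\frac{d\bm k}{4\pi^2},\qquad j=1,2 .
\end{align}
Our counting of zeros applies to these measures without change. Stretching is governed by a function of the form $\Delta_-$, with $\omega_0^2=2V''(l_0)$ and with $\eta_H$ determined by Eq.~\eqref{axis}. The Hessian of $V$ vanishes on the other three modes, which are governed by functions of the form $\lambda\Delta_+$. Their thresholds are, in the order listed,
\begin{align}
\eta_1+m_\parallel,\qquad\eta_1+m_\perp,\qquad\eta_1-m_\perp .
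\end{align}
Here $m_\parallel=-g\Phi''(l_0)$ and $m_\perp=-g\Phi'(l_0)/l_0$, where $\Phi$ is the radial function $A^{-2}\rho*\rho$.

Let $I_n$ and $K_n$ be the modified Bessel functions. The kernel $|\bm x|K_1(|\bm x|)/4\pi$ of $A^{-2}$ decreases strictly with distance, and $\rho*\rho$ is supported in $|\bm x|\le2r<l_0$. Thus $\Phi'(l_0)<0$ and $m_\perp>0$. At a distance $l>2r$, the mean value formula gives
\begin{align}
(\kappa^2-\nabla^2)^{-1}\rho*\rho=\frac{2I_1(\kappa r)^2K_0(\kappa l)}{\pi r^2\kappa^2}.
\end{align}
Applying $\partial_l^2-l^{-1}\partial_l$ and then $-\partial/\partial(\kappa^2)$ at $\kappa=1$, we find
\begin{align}
m_\perp-m_\parallel=\Gamma I_1(r)^2K_2(l_0)\left[l_0\frac{K_1(l_0)}{K_2(l_0)}-2r\frac{I_2(r)}{I_1(r)}\right].
\end{align}
It is known \cite{Amos,Segura} that, for $x>0$,
\begin{align}
\frac{I_2(x)}{I_1(x)}\le\frac{x}{3/2+\sqrt{9/4+x^2}}\le\frac{K_1(x)}{K_2(x)} .
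\end{align}
The middle expression increases with $x$, and $l_0>2r$. Hence $m_\perp>m_\parallel$.

\begin{result}\label{r6}
On a plane, the resting pair is linearly stable, apart from the neutral translations and rotation, if and only if $\eta>\max(\eta_1+m_\perp,\eta_H)$. As $\eta$ decreases, the first instability is side-by-side translation or oscillation of the distance. It is never single-file translation or rotation.
\end{result}

\section{Discussion and Summary}

We have analyzed camphor particles with capillary attraction while keeping the full dynamics of the concentration field. The balance \eqref{balance} turns a bound on a finite matrix into a statement about arbitrary motions. It yields a condition for rest for any number of particles in one or two dimensions, and this condition is sharp for a single particle.

For the pair on a line, all four bound modes reported in Ref.~\cite{Hirose} are now established as solutions of the unreduced model, and the stability boundary of the standing cluster is known exactly. The two mismatches recalled in Sec.~\ref{sec:num} can be understood without finite-size effects. The first comes from the finite relaxation time of the field, which lowers the Hopf threshold. The second comes from the contraction of the moving pair, which makes the pitchfork bifurcation subcritical.

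Result~\ref{r6} shows that single-file translation can be the first instability only because the pair is confined to a line. On an open surface the pair prefers to move perpendicular to its axis, much as an elliptic camphor particle moves along its short axis \cite{Kitahata}. This prediction does not depend on the form of the attraction and could be tested experimentally.

Some questions remain open. The oscillating solutions constructed here have small amplitude, and we have not determined the stability of the moving or oscillating states. The period doubling seen in the simulations is also outside the present analysis.

\end{document}
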